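\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Spinor norm groups and classification of\\ skew-hermitian lattices over dyadic local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\def\oo{\mathcal O}\def\p{\mathfrak p}
\def\DD{\mathcal D}\def\PP{\mathfrak P}
\def\N{{\rm N}}\def\T{{\rm T}}\def\QQ{\mathbb Q}
\def\ev{^{\rm ev}}\def\od{^{\rm od}}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Nrd{Nrd}
\DeclareMathOperator\diag{diag}

\begin{document}
\maketitle

\begin{abstract}
We compute the absolute and the relative integral spinor norm groups
of quaternionic skew-hermitian lattices over every dyadic local field
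of characteristic zero, and we classify these lattices up to isometry.
\end{abstract}

\section{Introduction and background on skew-hermitian lattices}

Let $D$ be the quaternion division algebra over a finite extension $F$
of $\QQ_p$, and let $L\subseteq M$ be skew-hermitian lattices over its
maximal order. The unitary group of $V=MD$ contains the stabilizer
$U(M)$ and the set
$$X(M/L)=\{g\in U(V)\mid gL\subseteq M\}.$$
Their images under the spinor norm $\theta$ are the local data needed
to count the classes in an indefinite genus over a number field, and
to decide which of these classes represent a given lattice.

For quadratic lattices the absolute spinor norm groups were determined
by Kneser [Kn] for odd $p$ and by Beli [B1] for general dyadic fields.
The relative ones are due to Hsia, Shao and Xu [HSX] and to Beli [B2].
The analogue of the absolute problem for hermitian lattices was solved
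by Shimura [Sh] and Kirschmer [Ki]. In the skew-hermitian case B\"oge
[Bo] computed $\theta(U(M))$ for odd $p$. For $p=2$ Arenas-Carmona
[A2], [A4] did so apart from two families of diagonal lattices.
Arenas-Carmona and Quiroz [AQ] treated these families for $F=\QQ_2$,
with the help of a computer, and over the other dyadic fields they
have remained open. The set $\theta(X(M/L))$ is known to be a group
[A1], [A4]. We know of no formula for it, and of no classification of
the lattices themselves when $p=2$.

Here these questions are settled for every $F$. The group
$\theta(U(M))$ is smaller than $\dot F$ exactly when $M$ has a diagonal
Gram matrix whose entries all generate the same quadratic extension
$K/F$, up to isomorphism, and have valuations at least $4d-2$ apart,
where $\p^d$ is the discriminant of $K/F$ (Corollary \ref{abs}). The
relative group is given by a criterion of the same shape (Theorem
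\ref{rel}) and obeys a norm principle (Theorem \ref{norm}). The
classification is Theorem \ref{class}. In \S7 we deduce class numbers
over any number field and a descent theorem for extensions of odd
degree.

We bound $\theta(X(M/L))$ by alternating two operations, one lowering
the norm of $M$ and the other lowering both ranks. For quadratic
lattices this scheme comes from [HSX] and [X]. We use it in the form of
[B2, \S6], where one discards the norm generators of $M$ until the
norms agree and then passes to the complement of a common norm
generator. The new point is to run it on a larger lattice than $M$,
over a possibly non-maximal order adapted to a splitting
$D=K\oplus jK$. In these coordinates the length of a vector is
described by two equations from which the number $2$ has disappeared.
Only the conductor of $K/F$ then matters, and the argument survives any
extension of $F$. The classification uses O'Meara's method of
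adjoining and cancelling hyperbolic planes [OM, \S93], which Jacobowitz
[J] applied to hermitian lattices.
\bigskip

Until \S7 the field $F$ is a finite extension of $\QQ_p$, with $p$
arbitrary. We write $\oo,\p,\pi,\ord$ for its integers, maximal ideal,
prime element and valuation, and $e=\ord 2$. A dot denotes a
multiplicative group. On $D$ we have the conjugation
$\lambda\mapsto\bar\lambda$, the reduced norm $\N$ and trace $\T$, and
the valuation $v=\ord\circ\N$, with ring $\DD$ and maximal ideal $\PP$.

Write $D=E\oplus\Pi E$, where $E/F$ is unramified, $\Pi^2=\pi$ and
$\Pi\alpha=\bar\alpha\Pi$ for $\alpha\in E$. This is a
$\mathbb Z/2$-grading. The components $\lambda\ev\in E$ and
$\lambda\od\in\Pi E$ of $\lambda$ have even and odd valuation
respectively, and $\N\lambda=\N\lambda\ev+\N\lambda\od$. Let
$\oo_E=\oo[\omega]$, so that $\omega$ and $\omega-\bar\omega$ are
units. For a pure quaternion $b$ we put
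\begin{equation}\label{sig}
\sigma(b)=\frac{\omega}{\omega-\bar\omega}\,b\ev+\frac12b\od,
\quad\text{so that}\quad\sigma(b)-\overline{\sigma(b)}=b.
\end{equation}

A space is a right $D$-space $V$ of finite dimension with a
nondegenerate form $h$ satisfying
$h(x\lambda,y\lambda')=\bar\lambda h(x,y)\lambda'$ and
$h(y,x)=-\overline{h(x,y)}$. Then $q(x)=h(x,x)$ is pure. The determinant
$\det V\in\dot F/\dot F^2$ is the reduced norm of a Gram matrix; it is
$1$ for a hyperbolic plane. Witt's extension theorem holds, and spaces
with the same dimension and determinant are isometric [T, Theorem 3].

If $u\in V$ and $\sigma$ is invertible with $\sigma-\bar\sigma=q(u)$,
we have the simple rotation $\tau_{u,\sigma}\in U(V)$:
\begin{equation}\label{rot}
\tau_{u,\sigma}(x)=x-u\sigma^{-1}h(u,x),\qquad
\theta(\tau_{u,\sigma})=\N\sigma
\end{equation}
(see [AQ, \S3]). Sets of spinor norms are identified with their
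preimages in $\dot F$. The spinor norm is defined on the group $U^+(V)$
of isometries of reduced norm $1$, which is all of $U(V)$ over a
division algebra. If we extend $F$ so that $D$ splits, $U^+(V)$ becomes
the rotation group of a quadratic space of dimension $2m$, where
$m=\dim V$, and \eqref{rot} remains true. Indeed,
$\Nrd\tau_{u,\sigma}=1$ and
$\Nrd(1+\tau_{u,\sigma})=4^{m-1}(\T\sigma)^2/\N\sigma$, while
$\theta(g)=\Nrd(1+g)$ whenever this is nonzero [Z]. The case
$\T\sigma=0$ follows by continuity.

A lattice is a finitely generated $\DD$-module spanning a space. It is
$s$-modular if it has a Gram matrix in $\Pi^sGL_n(\DD)$. We put
$$L^s=\{x\in L\mid h(x,L)\subseteq\PP^s\}.$$
An $s$-modular sublattice of $L^s$ splits $L$, by orthogonal
projection. Hence every lattice is an orthogonal sum of lattices of
rank one and of {\it subnormal planes}, that is, binary $s$-modular
lattices on which $v(q(x))>s$ for all $x$ (cf.\ [A2, \S5]). Collecting
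terms gives a Jordan splitting $L=L_1\perp\cdots\perp L_k$, with
$L_i\ne0$ being $s_i$-modular and $s_1<\cdots<s_k$. We denote by
$R_1(L)\le\cdots\le R_n(L)$ the sequence in which each $s_i$ is
repeated as many times as the rank of $L_i$.

\begin{lemma}\label{RS}
The numbers $R_i(L)$ are invariants of $L$. If $L\subseteq M$, then
$R_i(M)\le R_i(L)$ for every $i$ up to the rank of $L$.
\end{lemma}
\begin{proof}
The number of $i$ with $R_i(L)<s$ is the least number of generators of
$L/L^s$. Since $L\cap M^s\subseteq L^s$, this module is a subquotient
of $M/M^s$, so it needs no more generators than $M/M^s$.
\end{proof}

\section{Weights and Jordan splittings}

Put $\mu(x)=\frac12q(x)\od\in\Pi E$. If $\mu(x)=\Pi\gamma$ and
$\alpha,\beta\in E$, then multiplying out gives
\begin{equation}\label{mu}
\begin{aligned}
\mu(x+y)&=\mu(x)+\mu(y)+h(x,y)\od,\\
\mu(x(\alpha+\Pi\beta))&=\Pi\big(\gamma\alpha^2-\pi\bar\gamma\beta^2
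-\alpha\beta\,q(x)\ev\big).
\end{aligned}
\end{equation}
Let $s^\circ$ be the least odd integer $\ge s$. Let $H_s$ be the lattice
with a basis $x,y$ such that $q(x)=q(y)=0$ and $h(x,y)=\Pi^s$.

\begin{definition}
The weight of $L$ at $s$ is the odd integer
$$w_L(s)=\min\big(\{s^\circ\}\cup\{v(\mu(x))\mid x\in L^s\}\big).$$
If $s_1<\cdots<s_k$ are the scales in a Jordan splitting of $L$, we put
$$w_i=w_L(s_i),\qquad f_i=2e+\frac{w_i+w_{i+1}}2-s_i\quad(i<k).$$
\end{definition}

\begin{lemma}\label{wt}
(i) In the definition of $w_L(s)$ it is enough to let $x$ run through
generators of $L^s$. In particular, $w_{L\perp J}=\min\{w_L,w_J\}$ and
$w_{L\perp H_r}=w_L$ for every $r$.

(ii) If $s<s'$, then $s-2e\le w_L(s)\le w_L(s')\le w_L(s)+2(s'-s)$.
In particular, $f_i$ is a positive integer.

(iii) If $\xi\in\Pi E$ and $v(\xi)\ge w_L(s)$, then
$\xi\equiv\mu(u)\pmod{\PP^s}$ for some $u\in L^s$.
\end{lemma}
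\begin{proof}
(i) For $x,y\in L^s$ and integral $\alpha,\beta$, the last term in each
line of \eqref{mu} has valuation at least $s^\circ$. The lattice
$(H_r)^s$ is generated by isotropic vectors.

(ii) Use $q(L^s)\subseteq\PP^s$ and
$L^s\Pi^{s'-s}\subseteq L^{s'}\subseteq L^s$. The first inequality gives
$f_i\ge(s_{i+1}-s_i)/2$.

(iii) We may assume $v(\xi)<s$. Then $p=2$ by (ii), and
$w_L(s)=v(\mu(x))$ for some $x\in L^s$. Write $\mu(x)=\Pi\gamma$. Every
element of the residue field of $E$ is a square. So, up to terms of
higher valuation, $\xi$ equals $\Pi\gamma\alpha^2$ or
$-\Pi\pi\bar\gamma\beta^2$ with $\alpha,\beta\in\oo_E$, according as
$v(\xi)-w_L(s)\equiv0$ or $2\pmod4$. By \eqref{mu} we get
$\lambda\in\DD$ with $v(\xi-\mu(x\lambda))>v(\xi)$. Now repeat, using
that $\mu$ is additive on $L^s$ modulo $\PP^s$.
\end{proof}

For an isotropic vector $y$ of a lattice $\Lambda$ put
$\Lambda_y=(y^\perp\cap\Lambda)/y\DD$. If $x,y\in\Lambda^s$, $q(y)=0$ and
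$v(h(x,y))=s$, then $P=x\DD+y\DD$ is $s$-modular and
$y^\perp\cap P=y\DD$. Hence
\begin{equation}\label{split}
\Lambda\cong P\perp\Lambda_y.
\end{equation}

\begin{lemma}\label{cancel}
If $L\perp H_s\cong M\perp H_s$, then $L\cong M$.
\end{lemma}
\begin{proof}
Regard both sides as splittings of one lattice $\Lambda$, with standard
bases $x,y$ and $x',y'$ for the two planes. Call isotropic vectors
$u,u'\in\Lambda^s$ linked if $v(h(u,u'))=s$. Then $\Lambda_u$ and
$\Lambda_{u'}$ are both isometric to the complement of $u\DD+u'\DD$. We
have $L\cong\Lambda_x\cong\Lambda_y$ and
$M\cong\Lambda_{x'}\cong\Lambda_{y'}$, so we may assume that neither
$x$ nor $y$ is linked to $x'$ or $y'$. Then
$\lambda=h(y+y',x)^{-1}h(y,y')$ lies in $\PP$, and $y+y'-x\lambda$ is
isotropic and linked to both $x$ and $x'$.
\end{proof}

\begin{lemma}\label{absorb}
Let $J$ be $s$-modular of rank $2r$, with $\det J=1$ and
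$w_J(s)\ge w_L(s)$. Then $L\perp J\cong L\perp H_s^{\perp r}$.
\end{lemma}
\begin{proof}
The space $JD$ is hyperbolic. So $J$ has a primitive isotropic vector
$y$, and a vector $x$ with $v(h(x,y))=s$. These span a plane which
splits $J$, and by induction we may assume $J=x\DD+y\DD$. By Lemma
\ref{wt}(iii) there is $u\in L^s$ with $\mu(x+u)\in\PP^s$. Then
$\sigma=\sigma(q(x+u))$ lies in $\PP^s$ by \eqref{sig}. The vector
$x_1=x+u-y\,h(x,y)^{-1}\sigma$ is isotropic and lies in $\Lambda^s$,
where $\Lambda=L\perp J$. Applying \eqref{split} to $x_1,y$ gives
$\Lambda\cong H_s\perp\Lambda_y\cong H_s\perp L$.
\end{proof}

\begin{corollary}\label{same}
Suppose that $L$ and $M$ have the same invariants $R_i$ and $w_i$, and
Jordan splittings with $\det L_i=\det M_i$ for all $i$. Then $L\cong M$.
\end{corollary}
\begin{proof}
Let $M^-$ be $M$ with the form $-h$. Apply Lemma \ref{absorb} to the
lattices $M_i^-\perp M_i$, and then to the lattices $L_i\perp M_i^-$. We
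get $L\perp H\cong L\perp M^-\perp M\cong M\perp H$, where $H$ is a sum
of planes $H_{s_i}$. Now use Lemma \ref{cancel}.
\end{proof}

The next two lemmas measure how far the determinants of the Jordan
components can move. In both we fix $i<k$ and write $s,s',w,w',f$ for
$s_i,s_{i+1},w_i,w_{i+1},f_i$.

\begin{lemma}\label{inv}
The class of $\det(L_1\perp\cdots\perp L_i)$ modulo $(1+\p^f)\dot F^2$
is the same for all Jordan splittings of $L$.
\end{lemma}
\begin{proof}
Call $A$ a head of $L$ if $L=A\perp B$ with all $R_l(A)\le s$ and all
$R_l(B)\ge s'$. Then $L^{s'}+L\PP=A\PP\perp B$. Hence any other head
projects isomorphically onto $A$, and so is the graph of a linear map
$\phi:A\to B$.

Conversely, every such graph $A_\phi$ is a head. Let $x_1,\ldots,x_r$
be a basis of $A$, with Gram matrix $G$. The entries of $G^{-1}$ lie in
$\PP^{-s}$. The Gram matrix $G_\phi$ of the vectors $x_l+\phi x_l$ is
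congruent to $G$ modulo $\PP^{s'}$, so $G_\phi\in G\cdot GL_r(\DD)$. For
$u\in L$ the column $(h(x_l+\phi x_l,u))_l$ lies in
$G\DD^r=G_\phi\DD^r$. Thus $A_\phi$ splits $L$. It has the same
invariants $R_l$ as $A$, so its complement has those of $B$.

By changing the values $\phi x_l$ one at a time, we are reduced to
comparing a head $A$ with a head which contains $x_2,\ldots,x_r$. The
latter has a basis $x_1+y,x_2,\ldots,x_r$ with $y\in B\subseteq L^{s'}$.
Its determinant is therefore
$$\N(1+bb_1)\det A,\quad\text{where }b=(G^{-1})_{11},\ b_1=q(y).$$
The vector $u=\sum x_l(G^{-1})_{l1}$ satisfies $q(u)=-b$ and
$u\Pi^s\in L^s$. Hence
$$v(b\ev)\ge-s,\quad v(b\od)\ge2e+w-2s,\quad
v(b_1\ev)\ge s',\quad v(b_1\od)\ge2e+w'.$$
As $b\ev,b_1\ev$ are pure elements of $E$, their product lies in $F$,
and so in $\p$. Next, $b\od b_1\od\in\p^f\oo_E$. Finally, Lemma
\ref{wt}(ii) gives
$$v((bb_1)\od)\ge\min\{2e+w'-s,\ 2e+w-2s+s'\}\ge f.$$
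It follows that $\N(1+bb_1)\equiv(1+b\ev b_1\ev)^2\pmod{\p^f}$.
\end{proof}

\begin{lemma}\label{move}
For every $\eta\in1+\p^f$ there are binary lattices $P$ and $P'$ of
determinant $\eta$, respectively $s$-modular and $s'$-modular, such
that $L\perp P\perp P'\cong L\perp H_s\perp H_{s'}$.
\end{lemma}
\begin{proof}
Take $\xi,\xi'\in\Pi E$ with $v(\xi)=w$ and $v(\xi')\ge w'$. Let $J$
have a basis $x,y$ with $q(x)=2\xi$, $q(y)=0$, $h(x,y)=\Pi^s$. Define
$J'$, with basis $x',y'$, in the same way from $\xi'$ and $s'$. Both are
modular by Lemma \ref{wt}(ii), and Lemma \ref{absorb} gives
$L\perp J\perp J'\cong L\perp H_s\perp H_{s'}$.

The lattice $P=x\DD+(y+x')\DD$ is $s$-modular. So
$J\perp J'=P\perp P'$, where $P'$ is $s'$-modular and
$$\det P'=\det P=\N(1+\varepsilon),\qquad
\varepsilon=4\,\bar\Pi^{-s}\xi'\,\Pi^{-s}\xi.$$
As $\xi'$ varies, $\varepsilon$ runs through $\p^f\oo_E$. Since $E/F$ is
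unramified, we have $\N(1+\p^f\oo_E)=1+\p^f$.
\end{proof}

\section{The algebra $D$ over a quadratic subfield}

Let $K\subset D$ be a quadratic extension of $F$, with discriminant
$\p^d$. Put
$$t=\max\{0,d-1\},\qquad c=d+t=\max\{0,2d-1\}.$$
Write $\oo_K=\oo[z]$, taking $z$ to be a prime element if $d>0$, and put
$a=z-\bar z$. Then $v(a)=d$. We have $D=K\oplus jK$, where
$j\alpha=\bar\alpha j$ for $\alpha\in K$ and
$j^2\in\dot F\setminus\N\dot K$.

We need some local class field theory [Se]. The group $\N\dot K$ has
index $2$ in $\dot F$ and determines $K$ up to isomorphism. It contains
$1+\p^r$ if and only if $r\ge d$, where $1+\p^0$ means $\oo^\times$. For
a finite extension $F'/F$, an element of $\dot F'$ is a norm from
$K'=K\otimes F'$ if and only if its norm to $F$ lies in $\N\dot K$.

In this section and in \S5 we fix $F'$ such that $K'$ is a field, and we
put $D'=D\otimes F'=K'\oplus jK'$. (For Theorem \ref{rel} the case $F'=F$
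is enough.) We extend $\ord$ to $F'$, with rational values, and put
$v=\ord\circ\N$ on $D'$. By the facts just recalled,
\begin{equation}\label{cond}
\text{a unit }\varepsilon\in F'\text{ lies in }\N\dot K'
\text{ if }d=0\text{ or }\ord(\varepsilon-1)>t.
\end{equation}
For $\lambda=\alpha+j\beta$, with $\alpha,\beta\in K'$, we have
$\bar\lambda=\bar\alpha-j\beta$ and
\begin{equation}\label{hopf}
\N\lambda=\N\alpha-j^2\N\beta,\qquad
\bar\lambda a\lambda=a(\N\alpha+j^2\N\beta)-2ja\alpha\beta.
\end{equation}

\begin{definition}
We put $\nu(\alpha+j\beta)=\min\{v(\alpha),v(j\beta)\}$.
\end{definition}

The function $\nu$ is ultrametric, even if $D'$ splits. It satisfies
$\nu(\lambda\lambda')\ge\nu(\lambda)+\nu(\lambda')$ and
$\nu(\bar\lambda)=\nu(\lambda)\le v(\lambda)$. By \eqref{hopf}, the group
$Z=\{\zeta\in D'\mid\bar\zeta a\zeta=a\}$ is
$$Z=\{\alpha\in K'\mid\N\alpha=1\}\cup\{j\beta\mid j^2\N\beta=1\}.$$
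Multiplication by an element of $Z$ does not change $\nu$.

\begin{lemma}\label{nu}
If $D'$ is a division algebra, then $\nu\ge v-t$ on $D'$. For any $F'$
we have $\nu\ge r-t$ on $\PP^r\otimes\oo_{F'}$.
\end{lemma}
\begin{proof}
Let $\lambda=\alpha+j\beta\ne0$. If $v(\alpha)\ne v(j\beta)$, then
$v(\lambda)=\nu(\lambda)$. Otherwise $\varepsilon=j^2\N(\beta/\alpha)$ is
a unit which is not a norm from $K'$, and \eqref{cond} gives
$v(\lambda)=\nu(\lambda)+\ord(1-\varepsilon)\le\nu(\lambda)+t$. The
second claim follows from the first, applied to $D$.
\end{proof}

For the next two lemmas let $x_1,\ldots,x_m$ be orthogonal vectors with
$q(x_i)=a$. Let $\lambda_i\in D'$ satisfy $q(\sum x_i\lambda_i)=a$. Write
$\lambda_1=\alpha+j\beta$ and $\delta=\min_{i\ge2}\nu(\lambda_i)$, with
$\delta=\infty$ if $m=1$.

\begin{lemma}\label{two}
We have $\ord(\N\alpha+j^2\N\beta-1)\ge\delta$ and
$v(\alpha)+v(j\beta)\ge2\delta$. Consequently
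$\nu(\lambda_1)\ge\min\{0,\delta\}$.
\end{lemma}
\begin{proof}
Write $\lambda_i=\alpha_i+j\beta_i$. By \eqref{hopf}, the hypothesis says
that
$$\sum(\N\alpha_i+j^2\N\beta_i)=1,\qquad\sum\alpha_i\beta_i=0.$$
This gives the two inequalities. If $v(\alpha)=v(j\beta)$, the last claim
follows from the second one. Otherwise
$\nu(\lambda_1)=\ord(\N\alpha+j^2\N\beta)$ and it follows from the first.
\end{proof}

\begin{lemma}\label{kappa}
If $\delta\ge d$, there is $\zeta\in Z$ such that
$\kappa=\zeta\lambda_1-1$ satisfies
$$\N\kappa\in\N\dot K',\qquad0\le\nu(\kappa)\le t,\qquad
\nu(\kappa^{-1})=-\nu(\kappa).$$
\end{lemma}
\begin{proof}
As $\kappa^{-1}=\bar\kappa/\N\kappa$, the last condition means
$v(\kappa)=\nu(\kappa)$. We are free to multiply $\lambda_1$ on the left
by elements of $Z$. By Lemma \ref{two}, $\nu(\lambda_1)\ge0$.

Suppose that $v(j\beta)=0<v(\alpha)$. Then $j^2\N\beta$ is a unit. If
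$d>0$, Lemma \ref{two} gives $v(\alpha)\ge2d$ and then
$\ord(j^2\N\beta-1)\ge d$. So $j^2\in\N\dot K'$ by \eqref{cond}, and $Z$
meets $jK'$. Multiplying by an element of $Z\cap jK'$ interchanges
$v(\alpha)$ and $v(j\beta)$. We may therefore assume that either
$v(\alpha)=0$ or $\nu(\lambda_1)>0$.

Let $d>0$. By Lemma \ref{two} we must have $v(\alpha)=0$ and
$v(j\beta)\ge2d$. The element $\zeta=\bar z/z\in Z$ has $v(\zeta-1)=t$,
so one of $\alpha-1$ and $\zeta\alpha-1$ has valuation at most $t$. Thus
we may assume $v(\alpha-1)\le t$. For $\kappa=\lambda_1-1$ we get
$$\N\kappa=\N(\alpha-1)\Big(1-\frac{j^2\N\beta}{\N(\alpha-1)}\Big).$$
The fraction has order at least $2d-t>t$. So $\N\kappa\in\N\dot K'$ by
\eqref{cond}, and $v(\kappa)=\nu(\kappa)=v(\alpha-1)$.

Let $d=0$. It is enough to make $\N\kappa$ a unit. If $\nu(\lambda_1)>0$,
take $\zeta=1$. If $v(\alpha)=0$ and $\zeta\in Z\cap K'$, then
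$\N\kappa=\N\lambda_1+1-\zeta\alpha-\zeta^{-1}\bar\alpha$. This is a unit
except for at most two residue classes of $\zeta$. Since $K'/F'$ is
unramified, at least three classes are available.
\end{proof}

\section{The shape of lattices with $\theta(U(L))\ne\dot F$}

In this section we work over $F$ itself.

\begin{definition}
A lattice is of type $K$ if it has an orthogonal basis $y_1,\ldots,y_n$
with $F(q(y_i))\cong K$ for every $i$.
\end{definition}

If $F(q(y))\cong K$, then the line $yD$ has determinant $\N a$, so it
contains a vector $x$ with $q(x)=a$. Thus a lattice of type $K$ can be
written as
\begin{equation}\label{std}
x_1\PP^{r_1}\perp\cdots\perp x_n\PP^{r_n},\qquad q(x_i)=a,\quad
r_1\le\cdots\le r_n,
\end{equation}
and its invariants are $R_i=d+2r_i$. The next lemma is
[A2, Proposition 6.1].

\begin{lemma}\label{one}
If $F(q(y))\cong K$, then $\theta(U(y\DD))\supseteq\N\dot K$.
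\end{lemma}
\begin{proof}
Any $\sigma\in F(q(y))\setminus F$ can be scaled by $\dot F$ so that
$\sigma-\bar\sigma=q(y)$. Then $\tau_{y,\sigma}$ multiplies $y$ by the
unit $\sigma^{-1}\bar\sigma$.
\end{proof}

\begin{lemma}\label{bad}
Let $x_1,x_2$ be orthogonal, with $q(x_1)=q(x_2)=a$. There is an isometry
$\tau$ of their span with $\theta(\tau)\notin\N\dot K$, such that all
entries of the matrix $1-\tau$ lie in $\PP^{d-1}$ and
$v(\tau_{21})=c-1$.
\end{lemma}
\begin{proof}
Put $u=x_1+x_2\lambda$ and $\sigma=z+\bar\lambda z\lambda$. Then
$\sigma-\bar\sigma=q(u)$, and for $\sigma\ne0$ we have
$$1-\tau_{u,\sigma}=\begin{pmatrix}\sigma^{-1}a&\sigma^{-1}\bar\lambda a\\
\lambda\sigma^{-1}a&\lambda\sigma^{-1}\bar\lambda a\end{pmatrix}.$$
So it is enough to find $\lambda$ with $v(\lambda)=t$, $v(\sigma)=1$ and
$\N\sigma\notin\N\dot K$.

If $d=0$, normalize $j$ so that $v(j)=1$. Take $\lambda=\alpha+j$, where
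$\alpha\in K$ and $\N\alpha=-1$. Then $\sigma=-j\alpha a-j^2\bar z$ has
valuation $1$, so $\N\sigma\notin\N\dot K$.

If $d>0$, take $\lambda=z^t\varepsilon$ with $\varepsilon\in\DD^\times$.
Let $\varpi$ be the prime element $\N z$ of $F$. Then
$$\sigma=z(1+\varpi^t\gamma),\qquad
\gamma=z^{-1}\bar\varepsilon z\varepsilon\equiv\varepsilon^2\pmod\PP,$$
because the bar and conjugation by $z$ both induce the nontrivial
automorphism of $\DD/\PP$ over $\oo/\p$. We have two cases.

(a) $p=2$, so $t>0$. Then
$\N(1+\varpi^t\gamma)\equiv1+\varpi^t\,\T(\varepsilon^2)\pmod{\p^{t+1}}$,
and $\T(\varepsilon^2)$ takes every nonzero value modulo $\p$. Since
$\N\dot K$ contains $1+\p^{t+1}$ but not $1+\p^t$, some $\varepsilon$
gives a non-norm.

(b) $p\ne2$, so $t=0$. A non-square of the finite field $\DD/\PP$ is a
sum of two nonzero squares, so we can make $1+\varepsilon^2$ a non-square
modulo $\PP$. Then $\N(1+\gamma)$ is a non-square unit, which is not a
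norm from $K$.
\end{proof}

The following result is [A4, Theorem 2]. Lemma \ref{bad} gives a short
proof.

\begin{lemma}\label{plane}
If $J$ is a subnormal plane, then $\theta(U(J))=\dot F$.
\end{lemma}
\begin{proof}
Let $J$ be $s$-modular with basis $x,y$, so that $v(h(x,y))=s$. Note that
$\tau_{u,\sigma}\in U(J)$ whenever $u\in J$ and $v(\sigma)\le s$. For
$\gamma=h(x,y)\lambda\in\PP^s$ we have
$$\gamma-\bar\gamma=q(x+y\lambda)-q(x)-q(y\lambda)\in\PP^{s+1}.$$
The choice $\gamma=\pi^{s/2}\omega$ rules out even $s$. Then
$\gamma=\Pi^s$ shows that $p=2$, and $\gamma=\pi^{(s+1)/2}\omega$ shows
that $v(q(u_1))=s+1$ for some $u_1\in J$. This vector is primitive, so we
may assume $x=u_1$. Put $u_2=(y-x\,q(x)^{-1}h(x,y))\Pi$. Then
$v(q(u_2))=s+1$ and
$$J_0:=u_1\DD\perp u_2\DD\subseteq J\subseteq J_0\PP^{-1}.$$

Let $K_i=F(q(u_i))$. Since $p=2$, every non-square in $\N\dot K_i$ is, up
to squares, the norm of some $\sigma\in K_i\setminus F$ with
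$v(\sigma-\bar\sigma)>v(\sigma)$. (The inequality is automatic if $K_i$
is ramified. Otherwise take $\sigma\in1+\p\oo_{K_i}$.) Scaling $\sigma$
so that $\sigma-\bar\sigma=q(u_i)$, we get $v(\sigma)\le s$. Hence
$\N\dot K_i\subseteq\theta(U(J))$, and we may assume
$K_1\cong K_2\cong K$.

If $K$ is ramified, then $d\ge2$ and $J_0=x_1\PP^r\perp x_2\PP^r$ as in
\eqref{std}. The isometry of Lemma \ref{bad} satisfies
$(1-\tau)J\subseteq J_0$, so it lies in $U(J)$, and we are done.

Let $K$ be unramified. By \eqref{mu}, one of the vectors $u=x,y,x+y$ has
$v(\mu(u))\le s$. Then $\sigma=\sigma(q(u))$ has the odd valuation
$v(\mu(u))$. So $\tau_{u,\sigma}\in U(J)$ and $\N\sigma\notin\N\dot K$.
\end{proof}

\begin{corollary}\label{type}
If $L\ne0$ and $\theta(U(L))\ne\dot F$, then $L$ is of type $K$ for some
$K$, and $\theta(U(L))=\N\dot K$.
\end{corollary}
\begin{proof}
Split $L$ into lattices of rank one and subnormal planes. By Lemma
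\ref{plane} no plane occurs. By Lemma \ref{one} the fields attached to
the summands all have the norm group $\theta(U(L))$.
\end{proof}

\section{Lowering the norm and lowering the rank}

We return to the setting of \S3. Let $V'$ be a free $D'$-module with an
orthogonal basis $x_1,\ldots,x_m$, where $q(x_i)=a$. For $g\in U(V')$ we
write $gx_k=\sum x_ig_{ik}$. For sequences of integers
$r=(r_1,\ldots,r_m)$ and $l=(l_1,\ldots,l_m)$ we put
$$X(r/l)=\{g\in U(V')\mid\nu(g_{ik})\ge r_i-l_k\text{ for all }i,k\}.$$
This is the analogue of $X(M/L)$ for lattices measured by $\nu$ instead
of $v$. Clearly $X(r/r)X(r/l)\subseteq X(r/l)$. We assume that
\begin{equation}\label{adm}
r_i\le l_i\quad(i\le m),\qquad l_i+d\le r_{i+1}\quad(i<m).
\end{equation}
In particular, both sequences are non-decreasing.

Let $\Gamma$ be the group generated by all $\tau_{u,\sigma}$ with
$\N\sigma\in\N\dot K'$. It is contained in $U^+(V')$, and it is normal in
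$U(V')$ because $g\tau_{u,\sigma}g^{-1}=\tau_{gu,\sigma}$. The diagonal
isometries form the group $Z^m\subseteq X(r/r)$.

\begin{lemma}\label{red1}
The set $X(r/l)$ does not change if $r_1$ is replaced by $l_1$.
\end{lemma}
\begin{proof}
Let $g\in X(r/l)$. For $i\ge2$ we have
$\nu(g_{ik})\ge r_i-l_k\ge l_1-l_k$. Also $0\ge l_1-l_k$. Since
$q(gx_k)=a$, Lemma \ref{two} gives $\nu(g_{1k})\ge l_1-l_k$. The other
inclusion holds because $r_1\le l_1$.
\end{proof}

\begin{lemma}\label{red2}
If $r_1=l_1$ and $g\in X(r/l)$, then there is $\gamma\in\Gamma Z^m$ such
that $\gamma g\in X(r/l)$ and $\gamma gx_1=x_1$.
\end{lemma}
\begin{proof}
For $i\ge2$ we have $\nu(g_{i1})\ge r_i-r_1\ge d$. After multiplying $g$
on the left by some $\diag(\zeta,1,\ldots,1)\in Z^m$, we may assume that
$\kappa=g_{11}-1$ is as in Lemma \ref{kappa}. As in [A2, \S6], put
$$u=gx_1-x_1=\sum x_iu_i,\qquad\sigma=h(u,gx_1)=-a\kappa.$$
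Then $\sigma-\bar\sigma=q(u)$, and $\tau=\tau_{u,\sigma}$ sends $gx_1$ to
$x_1$. As $\N\sigma=\N a\,\N\kappa$, we have $\tau\in\Gamma$.

It remains to see that $\tau\in X(r/r)$. The $(i,k)$ entry of $\tau-1$ is
$u_i\kappa^{-1}a^{-1}\bar u_ka$. We have $\nu(u_k)\ge\nu(\kappa)$ for all
$k$, since $u_1=\kappa$ and $\nu(u_k)\ge d\ge t$ for $k\ge2$. So the value
of $\nu$ on this entry is at least
$$\nu(u_i)-\nu(\kappa)+\nu(u_k)\ge\nu(u_i)\ge r_i-r_1\ge r_i-r_k,$$
as required.
\end{proof}

\begin{proposition}\label{upper}
If \eqref{adm} holds and $g\in X(r/l)\cap U^+(V')$, then $g\in\Gamma$. In
particular, $\theta(g)\in\N\dot K'$.
\end{proposition}
\begin{proof}
An element of $X(r/l)$ which fixes $x_1$ acts on $x_1^\perp$ as an element
of $X((r_2,\ldots,r_m)/(l_2,\ldots,l_m))$. So Lemmas \ref{red1} and
\ref{red2} give $X(r/l)\subseteq\Gamma Z^m$, by induction on $m$. We may
thus assume $g=\diag(\zeta_1,\ldots,\zeta_m)$.

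The transposition of $x_1$ and $x_i$ is $\tau_{x_1-x_i,a}\in\Gamma$. Hence
$g$ is congruent modulo $\Gamma$ to $\diag(\zeta,1,\ldots,1)$, where
$\zeta=\zeta_1\cdots\zeta_m$. We have $\N\zeta=1$, while the elements of
$Z\cap jK'$ have norm $-1$. So $\zeta\in K'$. If $\zeta\ne1$, Hilbert's
Theorem 90 gives $\zeta=\sigma^{-1}\bar\sigma$ with $\sigma\in K'$ and
$\sigma-\bar\sigma=a$. Then
$\diag(\zeta,1,\ldots,1)=\tau_{x_1,\sigma}\in\Gamma$.
\end{proof}

\section{Main results}

We first state the results on spinor norms. They concern lattices
$L\subseteq M$ of ranks $n$ and $m$, with $n\ge1$. We write $V=MD$,
$R_i=R_i(M)$ and $S_i=R_i(L)$.

\begin{theorem}\label{rel}
We have $\theta(X(M/L))=\dot F$, unless there is a quadratic extension
$K/F$, with discriminant $\p^d$, such that:

(1) $M$ and $L$ are of type $K$;

(2) $m-n\le1$;

(3) $R_{i+1}-S_i\ge\max\{0,4d-2\}$ for $1\le i\le m-1$.

\noindent If these conditions hold, then $\theta(X(M/L))=\N\dot K$.
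\end{theorem}

Taking $L=M$ gives the absolute groups.

\begin{corollary}\label{abs}
If $M$ is of type $K$ and $R_{i+1}-R_i\ge4d-2$ for $1\le i\le m-1$, then
$\theta(U(M))=\N\dot K$. If there is no such $K$, then
$\theta(U(M))=\dot F$.
\end{corollary}

\begin{theorem}\label{norm}
Let $F'/F$ be a finite extension. Let $\DD'$ be the order
$\DD\otimes\oo_{F'}$; if $[F':F]$ is odd, $\DD'$ may instead be the
maximal order of $D\otimes F'$. Put $M'=M\DD'$, $L'=L\DD'$ and
$X(M'/L')=\{g\in U^+(V\otimes F')\mid gL'\subseteq M'\}$. Then
$$\N_{F'/F}\,\theta(X(M'/L'))\subseteq\theta(X(M/L)).$$
\end{theorem}

\begin{remarks}\label{rem}
(1) Any splittings of $M$ and $L$ into lattices of rank one and subnormal
planes can be used to apply Theorem \ref{rel}. If a plane occurs, or two
non-isomorphic fields occur, the group is $\dot F$ by Lemmas \ref{plane}
and \ref{one}. Otherwise condition (1) holds.

(2) In even degree $\DD'$ cannot be replaced by a maximal order. Let $p$
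be odd, let $F'\cong E$, and let $M$ have Gram matrix $\diag(\Pi,\pi\Pi)$.
Then $\theta(U(M))$ is the norm group of $F(\Pi)$. Over a maximal order
containing $\DD\otimes\oo_{F'}$ we obtain a quadratic lattice with Jordan
components of ranks $1,2,1$. All units of $F'$ are spinor norms for it
[OM, 92:5], and their norms fill $\oo^\times$.
\end{remarks}

We prove Theorems \ref{rel} and \ref{norm} together, in three steps.
\medskip

{\bf Step 1.} {\it Putting $L$ in diagonal position.}

The set $\theta(X(M/L))$ is a union of cosets of $\theta(U(M))$ and
contains that group, whose index is at most $2$ by Corollary \ref{type}.
So it equals $\theta(U(M))$ or $\dot F$. In particular, it is a group.

Suppose it is not $\dot F$. Then it equals $\N\dot K$ and $M$ is of type
$K$, for some $K$. Let $W$ be the orthogonal complement of $LD$ in $V$.
We have $U(L)\times U(W)\subseteq X(M/L)$. So $L$ is of type $K$, by
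Corollary \ref{type}. By Lemma \ref{one}, $W$ has an orthogonal basis on
which $q$ takes the value $a$, and then $\dim W\le1$ by Lemma \ref{bad}.
Hence both theorems are true if no $K$ satisfies (1) and (2). From now on
we assume (1) and (2).

As in \eqref{std}, write $M=x_1\PP^{r_1}\perp\cdots\perp x_m\PP^{r_m}$,
$R_i=d+2r_i$ and $S_i=d+2l_i$. By Lemma \ref{RS} we have $r_i\le l_i$. So
$M$ contains $L_0=x_1\PP^{l_1}\perp\cdots\perp x_n\PP^{l_n}\cong L$. By
Witt's theorem $L=g_0L_0$ for some $g_0\in X(M/L_0)$. Then
$X(M/L)=X(M/L_0)g_0^{-1}$, and likewise over $F'$. As $\theta(g_0)$ and
its powers lie in the group $\theta(X(M/L_0))$, we may assume $L=L_0$.
Now $g\in X(M/L)$ means
\begin{equation}\label{entries}
v(g_{ik})\ge r_i-l_k\qquad(i\le m,\ k\le n),
\end{equation}
and condition (3) reads $r_{i+1}-l_i\ge c$.
\medskip

{\bf Step 2.} {\it The case when (3) fails.}

Let $r_{i+1}-l_i\le c-1$. Let $\tau$ be the isometry of Lemma \ref{bad} on
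the span of $x_i,x_{i+1}$, extended by the identity. If $d>0$, all its
entries are integral and $v(\tau_{i+1,i})=c-1$. Since $r_k-l_{k'}\le0$ for
$k\le k'$, it satisfies \eqref{entries}. If $d=0$, the entries of the
$2\times2$ block lie in $\PP^{-1}$, and the corresponding bounds in
\eqref{entries} are at most $r_{i+1}-l_i\le-1$. So in both cases
$\tau\in X(M/L)$. By Lemma \ref{one}, $\theta(X(M/L))$ also contains
$\N\dot K$. Hence it is $\dot F$, and both theorems hold.
\medskip

{\bf Step 3.} {\it The case when (3) holds.}

Let $g\in X(M'/L')$. We claim that $\N_{F'/F}\theta(g)\in\N\dot K$. This
is clear if $K$ embeds in $F'$, so let $K\otimes F'$ be a field. For both
choices of $\DD'$ we have $\PP\DD'=\DD'\PP$, so
$g_{ik}\in\PP^{r_i-l_k}\DD'$ for $k\le n$. By Lemma \ref{nu},
$$\nu(g_{ik})\ge(r_i-t)-l_k.$$
If $n=m-1$, choose $l_m\ge r_m$ so large that this also holds for $k=m$.
Since $c=d+t$, the sequences $(r_i-t)$ and $(l_i)$ satisfy \eqref{adm}.
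Proposition \ref{upper} gives $\theta(g)\in\N\dot K'$, and the claim
follows.

For $F'=F$ the claim, together with Lemma \ref{one}, says that
$\theta(X(M/L))=\N\dot K$. For general $F'$ it is then Theorem
\ref{norm}. \qed
\medskip

We turn to the classification, which uses the invariants $w_i$ and $f_i$
of Definition 1.

\begin{theorem}\label{class}
Let $L=L_1\perp\cdots\perp L_k$ and $M=M_1\perp\cdots\perp M_{k'}$ be
Jordan splittings of two lattices with the same rank and determinant. Then
$L\cong M$ if and only if:

(i) $R_i(L)=R_i(M)$ for all $i$, so that $k=k'$;

(ii) $L$ and $M$ have the same weights $w_1,\ldots,w_k$;

(iii) for $1\le i<k$ we have
$$\det(L_1\perp\cdots\perp L_i)\det(M_1\perp\cdots\perp M_i)
\in(1+\p^{f_i})\dot F^2.$$
\end{theorem}
\begin{proof}
The conditions are necessary by Lemmas \ref{RS} and \ref{inv} and the
definition of the weights. Assume that they hold. Let
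$\eta_i\in1+\p^{f_i}$ represent the product in (iii), and put
$\eta_0=\eta_k=1$. Let $P_i,P_i'$ be the lattices that Lemma \ref{move}
attaches to $\eta_i$, and let $H$ be the sum of the lattices
$H_{s_i}\perp H_{s_{i+1}}$ for $1\le i<k$. Then $L\perp H$ has a Jordan
splitting whose $i$th component is isometric to
$L_i\perp P_i\perp P'_{i-1}$, where $P_k=P_0'=0$. This component has
determinant $\eta_{i-1}\eta_i\det L_i=\det M_i$. Adding $H$ does not change
the weights. So $L\perp H\cong M\perp H$ by Corollary \ref{same}, and
$L\cong M$ by Lemma \ref{cancel}.
\end{proof}

\begin{corollary}\label{descent}
Let $F'/F$ have odd degree and let $\DD'$ be the maximal order of
$D\otimes F'$. If $L\DD'\cong M\DD'$, then $L\cong M$.
\end{corollary}
\begin{proof}
Let $\epsilon$ be the ramification index of $F'/F$. We mark by a prime the
invariants over $F'$, taken with its normalized valuation. As the degree
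is odd, the grading of $D$ extends to a grading of $D\otimes F'$ of the
same kind. A Jordan splitting of $L$ gives one of $L\DD'$, with
$s_i'=\epsilon s_i$, and $L^{s_i}$ generates $(L\DD')^{s_i'}$. By Lemma
\ref{wt}(i), $w_i'=\min\{\epsilon w_i,(\epsilon s_i)^\circ\}$. Hence
$$\epsilon(w_i-1)<w_i'\le\epsilon w_i,\qquad f_i'>\epsilon(f_i-1).$$
So conditions (i) and (ii) descend from $F'$ to $F$. Also $\N_{F'/F}$ maps
$1+\p_{F'}^{f_i'}$ into $1+\p^{f_i}$ and preserves the square class of
every element of $\dot F$. So (iii) and the equality of the determinants
descend as well.
\end{proof}

{\bf Comparison with [AQ].} The two families left open in [AQ, \S1] consist
of lattices of type $K$ with $K/F$ ramified. Let
$\gamma=\min_i(R_{i+1}-R_i)$, an even integer. In the first family
$K=F(\sqrt\varepsilon)$ for a unit $\varepsilon$, and $0<\gamma\le8e$. If
$\varepsilon$ has quadratic defect $\p^\delta$, then $d=2e+1-\delta$. So the
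spinor norm group is $\dot F$ for $\gamma\le8e-4\delta$ and is $\N\dot K$
otherwise. In the second family $K$ is generated by the square root of a
prime element, and $4e\le\gamma\le8e$. Here $d=2e+1$, so the group is always
$\dot F$. For $F=\QQ_2$ the bounds $4d-2$ are $6$ and $10$, in agreement
with the table in [AQ, Theorem 1].

\section{Lattices over number fields}

Now let $F$ be a number field, $D$ a quaternion division algebra over $F$
and $\DD$ a maximal order. Let $M$ be a lattice on a skew-hermitian space
$V$ of dimension $m\ge2$. We assume that $V$ is {\it indefinite}: each
$F$-simple factor of its spin group is non-compact at some infinite place.
The genus of $M$ is its orbit under the adelic group $U^+_{\mathbb A}(V)$.

For $0\ne L\subseteq M$ and a finite place $\wp$, let $H_\wp$ be the set of
spinor norms of all $g\in U^+(V_\wp)$ with $gL_\wp\subseteq M_\wp$. If
$D_\wp$ splits, the lattices correspond to quadratic lattices of twice the
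rank, and $H_\wp$ is a group, computed in [HSX] and [B2]. Otherwise $H_\wp$
is given by Theorem \ref{rel}. At an infinite place put
$H_\wp=\theta(U^+(V_\wp))$. This is the group of positive numbers if $\wp$
is real and either $D_\wp$ is a division algebra or $U(V_\wp)$ is compact.
It is $\dot F_\wp$ otherwise.

Let $H(M/L)$ be the subgroup of the id\`ele group $J_F$ with local
components $H_\wp$. By strong approximation, $gM\mapsto\theta(g)$ is a
bijection from the classes in the genus of $M$ onto $J_F/\dot FH(M/M)$
([A1, \S2]; see also [AQ, \S1]). It follows that
\begin{equation}\label{glob}
gM\text{ represents }L\iff\theta(g)\in\dot FH(M/L).
\end{equation}
Indeed, if $\gamma L\subseteq gM$ with $\gamma\in U(V)$, then
$\theta(g^{-1}\gamma)\in H(M/L)$. Conversely, every element of $H(M/L)$ is
the spinor norm of some $g_1\in U^+_{\mathbb A}(V)$ with $g_1L\subseteq M$
locally everywhere. If $\theta(g)\in\dot F\theta(g_1)$, then
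$gM\cong g_1^{-1}M\supseteq L$.

\begin{corollary}
Let $\rho(M/L)$ be the number of quadratic extensions $K/F$ with the
following two properties. At each finite place where $D$ ramifies, either
$K$ splits or $M_\wp,L_\wp,K_\wp$ satisfy (1)--(3) of Theorem \ref{rel}. At
every other place, $H_\wp$ consists of norms from $K_\wp$. Then the genus of
$M$ has $1+\rho(M/M)$ classes, and the proportion of them that represent $L$
is $1/(1+\rho(M/L))$.
\end{corollary}
\begin{proof}
By Theorem \ref{rel} and class field theory, these fields correspond to the
nontrivial characters of $J_F/\dot FH(M/L)$, a finite group of exponent at
most $2$. Now use the bijection above and \eqref{glob}.
\end{proof}

Our last theorem also uses two facts about quadratic lattices over $p$-adic
fields, due to Xu [X] for odd $p$ and to He [He, \S\S4--5] for general dyadic
fields. Nothing above depends on them.

(Q1) For every finite extension, the norm map sends the relative spinor norm
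group of the extended pair of lattices into that of the original pair.

(Q2) Lattices which become isometric over an extension of odd degree are
isometric.

\begin{theorem}\label{odd}
Let $F'/F$ be an extension of odd degree. Let $\DD'$ be the order
$\DD\otimes\oo_{F'}$; if $F'/F$ is Galois, $\DD'$ may instead be a maximal
order containing it. Let $M$ be as above and let $L$ be any lattice.

(i) If some lattice in the genus of $M$ represents $L$, and $M\DD'$
represents $L\DD'$, then $M$ represents $L$.

(ii) If $L\DD'\cong M\DD'$, then $L\cong M$.
\end{theorem}
\begin{proof}
(i) We may assume $0\ne L\subseteq M_0$ and $M=gM_0$, with
$g\in U^+_{\mathbb A}(V)$. Since $D\otimes F'$ is a division algebra, Witt's
theorem gives $\gamma\in U^+(V\otimes F')$ with $\gamma L\DD'\subseteq M\DD'$.
So $g^{-1}\gamma$ maps $L\DD'$ into $M_0\DD'$ at every finite place. We get
$$\N_{F'/F}\,\theta(g^{-1}\gamma)\in H(M_0/L).$$
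At the finite places where $D$ ramifies this is Theorem \ref{norm}; note that
all local degrees are odd in the Galois case. At the other finite places it
is (Q1), and at the infinite places it is clear. Hence
$\theta(g)^{[F':F]}\in\dot FH(M_0/L)$. The exponent is odd, so \eqref{glob}
shows that $M$ represents $L$.

(ii) Skew-hermitian spaces which become isometric over an extension of odd
degree are isometric [BL]. So we may assume that $L$ spans $V$. Above each
finite place $\wp$ lies a place of odd local degree. Thus
$L_\wp\cong M_\wp$, by Corollary \ref{descent} or by (Q2). The isometry can be
taken in $U^+(V_\wp)$, since a local quadratic lattice is preserved by some
symmetry. So $L$ is in the genus of $M$. By (i) it is isometric to a
sublattice of $M$, which has the same volume as $M$ and therefore equals $M$.
\end{proof}

For lattices over maximal orders, Arenas-Carmona [A3] showed by examples that
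distinct spinor genera can merge over an extension of odd degree. He proved
that they do not merge for unimodular lattices, nor over Galois extensions
when the discriminant is prime to $2$. For indefinite lattices Theorem
\ref{odd} removes this condition on the discriminant. It also shows that
merging can only come from enlarging the order $\DD\otimes\oo_{F'}$; compare
Remark \ref{rem}(2).

\section*{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[A1] L. Arenas-Carmona, {\it Applications of spinor class fields: embeddings
of orders and quaternionic lattices}, Ann. Inst. Fourier 53 (2003),
2021--2038.

[A2] L. Arenas-Carmona, {\it Spinor norm for local skew-hermitian forms},
Contemp. Math. 344 (2004), 19--29.

[A3] L. Arenas-Carmona, {\it Integral Springer theorem for quaternionic
forms}, Nagoya Math. J. 187 (2007), 157--174.

[A4] L. Arenas-Carmona, {\it Representation fields for quaternionic
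skew-hermitian forms}, Arch. Math. 94 (2010), 351--356.

[AQ] L. Arenas-Carmona and P. Quiroz, {\it Spinor norm for skew-hermitian
forms over quaternion algebras}, arXiv:1306.4766.

[B1] C. N. Beli, {\it Integral spinor norm groups over dyadic local fields},
J. Number Theory 102 (2003), 125--182.

[B2] C. N. Beli, {\it Relative integral spinor norm groups over dyadic local
fields}, arXiv:2603.01671.

[BL] E. Bayer-Fluckiger and H. W. Lenstra, Jr., {\it Forms in odd degree
extensions and self-dual normal bases}, Amer. J. Math. 112 (1990), 359--373.

[Bo] S. B\"oge, {\it Spinorgeschlechter schiefhermitescher Formen}, Arch.
Math. 21 (1970), 172--184.

[He] Z. He, {\it Arithmetic Springer theorem and $n$-universality under field
extensions}, arXiv:2312.09560.

[HSX] J. S. Hsia, Y. Y. Shao and F. Xu, {\it Representations of indefinite
quadratic forms}, J. Reine Angew. Math. 494 (1998), 129--140.

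[J] R. Jacobowitz, {\it Hermitian forms over local fields}, Amer. J. Math. 84
(1962), 441--465.

[Ki] M. Kirschmer, {\it Determinant groups of hermitian lattices over local
fields}, arXiv:1904.04518.

[Kn] M. Kneser, {\it Klassenzahlen indefiniter quadratischer Formen in drei
oder mehr Ver\"anderlichen}, Arch. Math. 7 (1956), 323--332.

[OM] O. T. O'Meara, {\it Introduction to Quadratic Forms}, Springer, 1973.

[Se] J.-P. Serre, {\it Local Fields}, Springer, 1979.

[Sh] G. Shimura, {\it Arithmetic of unitary groups}, Ann. of Math. 79 (1964),
369--409.

[T] T. Tsukamoto, {\it On the local theory of quaternionic anti-hermitian
forms}, J. Math. Soc. Japan 13 (1961), 387--400.

[X] F. Xu, {\it Arithmetic Springer theorem on quadratic forms under field
extensions of odd degree}, Contemp. Math. 249 (1999), 175--197.

[Z] H. Zassenhaus, {\it On the spinor norm}, Arch. Math. 13 (1962), 434--451.

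\end{document}
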